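\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Finiteness properties of the fundamental group for $F_C$]
{Finiteness properties of the fundamental group of non-singular locus of Lauricella's $F_C$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Terasoma gave a finite presentation of the fundamental group $G$ of the non-singular
locus of Lauricella's $F_C$ in $n$ variables. In this paper, we determine for $n\geq 4$
all abelian coverings of this locus whose fundamental group is again finitely presented.
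For $n\geq 5$, we show that no presentation of $G$ extends to a classifying space with
finite $4$-skeleton. In fact $H_k(G,\Q)$ is infinite dimensional for
$4\leq k\leq \binom{n}{\lfloor (n-1)/2\rfloor}-n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and motivation}
Lauricella's series
$$
F_C^{(n)}=\sum_{m_1,\dots,m_n\geq 0}
\frac{(a)_{m_1+\cdots+m_n}(b)_{m_1+\cdots+m_n}}
{(c_1)_{m_1}\cdots(c_n)_{m_n}\,m_1!\cdots m_n!}\,z_1^{m_1}\cdots z_n^{m_n}
$$
satisfies a holonomic system of rank $2^n$, whose singular locus was found in \cite{HT}.
To describe it, we use homogeneous coordinates $(z_1:\cdots:z_{n+1})$, with $z_{n+1}=1$
on $\C^n$, and put $z_i=x_i^2$. Let $Y_n\subset\PP^n$ be the complement of the hyperplanes
$$
L_i:\ x_i=0\quad(1\leq i\leq n+1),\qquad
H_\epsilon:\ \sum_{i=1}^{n+1}\epsilon_ix_i=0\quad(\epsilon\in\{-1,1\}^{n+1}).
$$
The non-singular locus is the image $\overline{Y_n}=Y_n/\mu_2^n$ of $Y_n$ in the
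$z$-space. We set
$$
G=\pi_1(\overline{Y_n}),\qquad P=\pi_1(Y_n)\subset G.
$$

Goto \cite{G} gave $n+1$ generators of $G$. Defining relations were obtained by
Kaneko \cite{K} for $n=2$, by Goto and Kaneko \cite{GK} for $n=3$, and by
Terasoma \cite{T} for all $n$. For analogous systems of higher rank, see \cite{KMOT}.
A presentation describes the $2$-skeleton of a classifying space of $G$. We ask how far
the finiteness of this description reaches, in two directions. Does it survive on the
infinite coverings on which functions such as $\log z_i$ become single valued?
Can it be continued to higher skeleta, as it can for the pure braid groups attached to
Lauricella's $F_D$?

By an abelian covering we mean a connected Galois covering $Z\to\overline{Y_n}$ with
abelian covering group, finite or infinite. For $m\in\Z^{n+1}$ with $\sum_i m_i=0$, the
monomial $z^m$ is a nowhere vanishing function on $\overline{Y_n}$. We set
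$$
d(Z)=\min\{\#\supp(m)\mid m\neq 0,\ \log z^m\text{ is single valued on }Z\},
$$
and $d(Z)=\infty$ if there is no such $m$. Thus $d(Z)\geq 2$.
The finiteness conditions $\FP_k$ are recalled in Section \ref{sec:recall}.

\begin{theorem}[Main Theorem, see Theorems \ref{thm:kernel}, \ref{thm:homology} and \ref{thm:sigma}]
\label{thm:main}
Let $n\geq 4$ and let $Z$ be an abelian covering of $\overline{Y_n}$.
\begin{enumerate}
\item The group $\pi_1(Z)$ is finitely generated. In particular, so is $[G,G]$.
\item The group $\pi_1(Z)$ is finitely presented if and only if $d(Z)\geq 3$, that is,
if and only if none of the functions $\log(z_i/z_j)$ $(1\leq i<j\leq n+1)$ is single
valued on $Z$.
\item If $d(Z)\leq n$, then $\pi_1(Z)$ is not of type $\FP_{d(Z)}$.
\item Let $n\geq 5$ and let $G'$ be $G$ or any subgroup of finite index in $G$. Then
$$
\dim H_k(G',\Q)=\infty\qquad\text{for}\quad
4\leq k\leq \binom{n}{\lfloor (n-1)/2\rfloor}-n.
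$$
None of the groups $G'$ and $\pi_1(Z)$ is of type $\FP_4$.
\end{enumerate}
\end{theorem}

By (4), for $n\geq 5$ the group $G$ is not commensurable with the fundamental group of any
aspherical complex algebraic variety, since such a variety is homotopy equivalent to a
finite complex. Nor does $G$ have a finite complete rewriting system, whatever generators
are used, since a group with such a system is of type $\FP_k$ for all $k$ (see \cite{Br}).
The range of degrees in (4) grows like $2^n/\sqrt n$, although $\overline{Y_n}$ has no
homology above degree $n$. The assumption $n\geq 4$ in (1) is sharp.
We do not decide whether $G$ is of type $\FP_3$ for $n\geq 5$; see Section \ref{sec:range}.

For (1) and (2) we compute the first two Bieri--Neumann--Strebel--Renz invariants of $G$.
The use of commuting elements for this purpose is in the spirit of \cite{MMV},
\cite{KMM} and \cite{EZ}. The first invariant of general quasi-projective groups is studied in
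\cite{L}. The mechanism behind (3) and (4) is that of the examples of Stallings \cite{St}
and Bieri \cite{Bi}, which are known to occur as groups of other hyperplane
arrangements (\cite{ACM}, \cite{CFR}). Terasoma's presentation is used in both parts.

\section{Recall of known results}\label{sec:recall}

\subsection{Terasoma's presentation}
Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and put $e_I=\sum_{i\in I}e_i$.
For commuting elements $\Gamma_1,\dots,\Gamma_n$ and $v\in\Z^n$, we write
$\Gamma^v=\prod_{i=1}^n\Gamma_i^{v_i}$.

\begin{proposition}[Terasoma {\cite[Theorem 1.1]{T}}]\label{prop:terasoma}
The group $G$ has generators $\Gamma_0,\dots,\Gamma_n$ and defining relations
\begin{gather*}
[\Gamma_i,\Gamma_j]=1,\qquad (\Gamma_0\Gamma_i)^2=(\Gamma_i\Gamma_0)^2
\qquad(1\leq i,j\leq n),\\
[\Gamma^{-e_I}\Gamma_0\Gamma^{e_I},\ \Gamma^{-e_J}\Gamma_0\Gamma^{e_J}]=1,
\end{gather*}
where $I,J$ run over the disjoint non-empty subsets of $\{1,\dots,n\}$ with
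$\#I+\#J\leq n-1$.
\end{proposition}

Here $\Gamma_i$ $(i\geq 1)$ is a meridian of $z_i=0$, and $\Gamma_0$ is a meridian of the
image of the $H_\epsilon$. The map $G\to\pi_1((\C^\times)^n)=\Z^n$ sends $\Gamma_0$ to $0$
and $\Gamma_i$ to $e_i$, and $P$ is the inverse image of $(2\Z)^n$.

\subsection{Finiteness conditions and the invariants $\Sigma^k$}
A group $\Pi$ is of type $\FP_k$ if the trivial $\Pi$-module $\Z$ has a projective
resolution which is finitely generated in degrees $\leq k$. This holds if $\Pi$ has a
classifying space with finite $k$-skeleton, so a finitely presented group is of type
$\FP_2$. We use the following facts (see \cite{Bi}).
\begin{enumerate}
\item[(F1)] If $\Pi$ is of type $\FP_k$, then so is every subgroup $\Pi'$ of finite index,
and $\dim H_k(\Pi',\Q)<\infty$.
\item[(F2)] If $\Pi$ has a normal subgroup of type $\FP_k$ with finitely generated abelian
quotient, then $\Pi$ is of type $\FP_k$.
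\end{enumerate}

Let $\Pi$ be finitely presented, and let $K$ be the universal covering of a finite
$2$-dimensional simplicial complex with fundamental group $\Pi$. A character of $\Pi$ means a
non-zero homomorphism $\chi:\Pi\to\R$. Choose a height function for $\chi$, that is, a
continuous map $h:K\to\R$ with $h(\gamma p)=\chi(\gamma)+h(p)$.
For $k=1,2$, we write $\chi\in\Sigma^k(\Pi)$ if for every $t$ there is $t'\leq t$ such
that every map $S^j\to h^{-1}[t,\infty)$ with $0\leq j<k$ extends to a map from the
$(j+1)$-disc to $h^{-1}[t',\infty)$.
This condition does not depend on $K$ and $h$. Hence, if $\Pi'\subset\Pi$ has finite index,
then $\chi\in\Sigma^k(\Pi)$ if and only if $\chi|_{\Pi'}\in\Sigma^k(\Pi')$.
See \cite[Section 2.1]{EZ} for an account of these invariants.

\begin{proposition}[{\cite{BNS}, \cite[Satz C]{R}}]\label{prop:renz}
Let $[\Pi,\Pi]\subset H\subset\Pi$. Then $H$ is finitely generated (resp.\ finitely presented)
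if and only if every character of $\Pi$ vanishing on $H$ belongs to $\Sigma^1(\Pi)$
(resp.\ $\Sigma^2(\Pi)$).
\end{proposition}

\subsection{A Lefschetz theorem}

\begin{proposition}[{\cite[Part II, 1.2 and 5.1]{GM}}]\label{prop:lefschetz}
Let $U$ be the complement of a hypersurface in $\PP^l$, $l\geq 3$. Let $L$ be any hyperplane,
possibly disjoint from $U$, and let $L_\delta$ be its $\delta$-neighborhood for the
Fubini--Study metric. For small $\delta>0$, the space $U\cap L_\delta$ is connected and
$\pi_1(U\cap L_\delta)\to\pi_1(U)$ is an isomorphism. If $L$ is generic, the same holds for
$U\cap L$.
\end{proposition}

\section{Meridians of the $F_C$-hyperplane arrangement}
From now on we assume $n\geq 4$, except in Section \ref{sec:range}.

\subsection{Local groups}
A flat is a non-empty intersection in $\PP^n$ of some of the hyperplanes $L_i$, $H_\epsilon$.
For a flat $X$, we set $T(X)=\{j\mid X\subset L_j\}$. Take a point $p\in X$ lying only on the
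hyperplanes containing $X$, and a small ball $B$ centered at $p$. The image $P_X$ of
$\pi_1(B\cap Y_n)$ in $P$ is well defined up to conjugacy. If $X'\subset X$, then $P_X$ is
conjugate to a subgroup of $P_{X'}$. In an affine chart centered at $p$, the circle group acts on
$B\cap Y_n$ by scalar multiplication. An orbit defines a central element $\zeta_X$ of $P_X$,
homologous to the sum of the meridians of the hyperplanes containing $X$.

\begin{definition}
A character $\chi$ of $G$ is called toric if $\chi(\Gamma_0)=0$. In this case we set
$$
\chi_i=\chi(\Gamma_i)\ \ (1\leq i\leq n),\quad \chi_{n+1}=-\sum_{i=1}^n\chi_i,\quad
\supp(\chi)=\{i\mid\chi_i\neq 0\}.
$$
For $0\neq m\in\Z^{n+1}$ with $\sum_i m_i=0$, the winding number of $z^m$ is denoted by
$\chi^m$. It is the toric character with $\chi^m_i=m_i$.
\end{definition}

A toric character takes the value $2\chi_j$ on a meridian of $L_j$, and $0$ on a meridian
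of $H_\epsilon$. Therefore
\begin{equation}\label{eq:weight}
\chi(\zeta_X)=2\sum_{j\in T(X)}\chi_j.
\end{equation}

\begin{proposition}\label{prop:local}
Let $\chi$ be a toric character with $\#\supp(\chi)\geq 3$, let $i\in\supp(\chi)$, and let
$X\subset L_i$ be a flat of codimension at most $3$ in $\PP^n$. Then there is an element
$g\in P$ which centralizes $P_X$ and satisfies $\chi(g)>0$. If the codimension is at most $2$,
we can take $g$ in $P_X$.
\end{proposition}

\begin{proof}
It is enough to find such an element with $\chi(g)\neq 0$. If no $H_\epsilon$ contains $X$, then
$P_X$ is abelian and we take a meridian of $L_i$.

Suppose that $X\subset H_\epsilon$. Then the codimension of $X$ is at least $\#T(X)+1$.
If $T(X)=\{i\}$, we take $\zeta_X$, using (\ref{eq:weight}). Otherwise $T(X)=\{i,j\}$, and
$X=L_i\cap L_j\cap H_\epsilon$ has codimension $3$. If $\chi_i+\chi_j\neq 0$, we take
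$\zeta_X$ again. If $\chi_i+\chi_j=0$, choose $l\in\supp(\chi)-\{i,j\}$ and set $X'=X\cap L_l$.
On $X'$, the remaining $n-2\geq 2$ coordinates are subject to one linear equation, all of whose
coefficients are non-zero. Hence $X'$ is non-empty and $T(X')=\{i,j,l\}$. A conjugate of
$\zeta_{X'}$ centralizes $P_X$, and $\chi(\zeta_{X'})=2\chi_l\neq 0$.
\end{proof}

\subsection{Definition of $a_v$ and their relations}

\begin{definition}
For $v\in\Z^n$, we set $a_v=\Gamma^{-v}\Gamma_0\Gamma^v$. The subgroup generated by all $a_v$
is denoted by $N$. The set of vectors in $\{-1,0,1\}^l$ in which each of the three values
$-1,0,1$ occurs is denoted by $D_l$.
\end{definition}

Applying the Reidemeister--Schreier method to Proposition \ref{prop:terasoma}, we see that
$N$ has the defining relations
\begin{align}
&a_{v+e_i}a_v=a_va_{v-e_i}\qquad(v\in\Z^n,\ 1\leq i\leq n),\label{eq:line}\\
&[a_v,a_w]=1\qquad(v-w\in D_n).\label{eq:comm}
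\end{align}
We have $G=N\rtimes\Z^n$ and $P=N\rtimes(2\Z)^n$, where $\Gamma^{-u}a_v\Gamma^u=a_{v+u}$.

\begin{lemma}\label{lem:block}
\begin{enumerate}
\item The group $N$ is generated by the $a_v$ with $v\in\{0,1\}^n$.
\item Let $y,y'\in\Z^{n-2}$ with $y-y'\in D_{n-2}$. Then $a_{(u,y)}$ and $a_{(u',y')}$ commute
for all $u,u'\in\Z^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:line}), the group generated by $a_v$ and $a_{v+e_i}$ contains $a_{v+te_i}$ for all
$t\in\Z$. Using this for one direction after another, we get (1). In the same way,
$a_{(u,y)}$ lies in the group generated by the four elements $a_{(u'+t,y)}$, $t\in\{0,1\}^2$.
These commute with $a_{(u',y')}$ by (\ref{eq:comm}).
\end{proof}

\subsection{The commutation complex}
Let $\Lambda$ be the simplicial complex with vertex set $\Z^n$ in which a finite set is a simplex
if the difference of any two distinct elements of it belongs to $D_n$.

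\begin{proposition}\label{prop:lambda}
The complex $\Lambda$ is connected and simply connected.
\end{proposition}

\begin{proof}
Let $A$ be the group with generators $[\xi]$ $(\xi\in D_n)$ and relations
$$
[-\xi]=[\xi]^{-1},\qquad [\xi][\eta]=[\xi+\eta]\quad(\xi,\eta,\xi+\eta\in D_n).
$$
Edge paths starting at $0$ correspond to words in the generators. Applying a relation
corresponds to a homotopy along an edge or across a triangle. Thus it is enough to show that
the map $A\to\Z^n$, $[\xi]\mapsto\xi$, is bijective. It is surjective, because the vectors
$e_i-e_j$ and $e_1+e_2-e_3$ generate $\Z^n$. We show that $A$ is generated by $n$ commuting
elements, which implies injectivity. Note that $[\xi]$ and $[\eta]$ commute if
$\xi+\eta\in D_n$.

Put $r_{ij}=[e_i-e_j]$. For distinct $i,j<n$ we have $r_{ij}=r_{in}r_{nj}=r_{nj}r_{in}$.
Hence the subgroup $R$ generated by all $r_{ij}$ is generated by the $n-1$ commuting elements
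$r_{in}$. The element $b=[e_1+e_2-e_3]$ commutes with $r_{l1}$, $r_{l2}$ and $r_{3l}$ for all
$l\geq 4$, and these elements generate $R$. It remains to show that each $[\xi]$ lies in
$\langle R,b\rangle$. We use induction on $\#\supp(\xi)$, the case $\#\supp(\xi)=2$ being clear.

If $\#\supp(\xi)=3$, we may assume that $\xi=e_i+e_j-e_k$. Replacing one of $i,j,k$ by an unused
index multiplies $[\xi]$ by an element of $R$. Since $n\geq 4$, such replacements lead from any
triple to $(1,2,3)$.

Let $\#\supp(\xi)\geq 4$. If $1$ and $-1$ both occur at least twice, choose $i,j$ with
$\xi_i=1$, $\xi_j=-1$, and use $[\xi]=[\xi-e_i+e_j]\,r_{ij}$. Otherwise we may assume that
$\xi=e_I-e_k$ with $k\notin I$ and $\#I\geq 3$. Choose $i\in I$ and $j$ with $\xi_j=0$. Then
$$
[\xi]=[e_{I-\{i\}}-e_j]\,[e_i+e_j-e_k],
$$
and both vectors on the right belong to $D_n$ and have smaller support.
\end{proof}

\section{Characters in $\Sigma^2$}

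\subsection{A criterion by commuting elements}
Let $\Pi$, $K$, $\chi$ and $h$ be as in Section \ref{sec:recall}.

\begin{definition}
Let $\mathcal C(\chi)$ be the simplicial complex whose vertices are the elements $g\in\Pi$ with
$\chi(g)>0$, and whose simplices are the finite sets of mutually commuting vertices.
The group $\Pi$ acts on it by conjugation, $\gamma\cdot g=\gamma g\gamma^{-1}$.
\end{definition}

\begin{proposition}\label{prop:criterion}
If there is a continuous $\Pi$-equivariant map $f:K\to\mathcal C(\chi)$, then
$\chi\in\Sigma^2(\Pi)$.
\end{proposition}

\begin{proof}
We construct an equivariant self-map of $K$ which raises the height.

Subdivide $K$ equivariantly so that $f$ maps the open star of each vertex $x$ into the open star
of a vertex $g_x$ of $\mathcal C(\chi)$. We may choose these so that
$g_{\gamma x}=\gamma g_x\gamma^{-1}$. If $x$ and $y$ are adjacent, then $g_x$ and $g_y$ commute.
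The number $\mu=\min_x\chi(g_x)$ is positive, as there are finitely many orbits of vertices.

Let $E$ be the universal covering of a simplicial $K(\Pi,1)$, with a height function also
denoted by $h$. For a simplex $\sigma$ of $K$, let $\R^\sigma\supset\Z^\sigma$ be the vector space
and the lattice with basis $\{e_x\}$ indexed by the vertices of $\sigma$. We construct continuous
maps $F_\sigma:\sigma\times\R^\sigma\to E$ such that
\begin{enumerate}
\item[(i)] $F_\sigma(p,u+e_x)=g_xF_\sigma(p,u)$ for each vertex $x$ of $\sigma$,
\item[(ii)] $F_\sigma=F_\tau$ on $\tau\times\R^\tau$ for each face $\tau$ of $\sigma$,
\item[(iii)] $F_{\gamma\sigma}(\gamma p,\gamma u)=\gamma F_\sigma(p,u)$ for $\gamma\in\Pi$.
\end{enumerate}
We proceed by induction on $\dim\sigma$. Since $\Pi$ acts freely on the set of simplices, it is
enough to treat one simplex in each orbit and then to use (iii) as a definition.
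The group $\Z^\sigma$ acts on $E$ through $e_x\mapsto g_x$. Conditions (i) and (ii) prescribe
$F_\sigma$ on the sets $\tau\times(\R^\tau+\Z^\sigma)$ for the proper faces $\tau$.
The sets for $\tau$ and $\tau'$ meet in the set for $\tau\cap\tau'$, so the prescriptions agree.
Their union is an invariant subcomplex of the free $\Z^\sigma$-complex $\sigma\times\R^\sigma$.
As $E$ is contractible, the map extends equivariantly.

By barycentric coordinates we regard $\sigma$ as a subset of $\R^\sigma$. For $M>0$, the formula
$$
\varphi_M(p)=F_\sigma(p,Mp)\qquad(p\in\sigma)
$$
defines an equivariant map $K\to E$. The function
$h(F_\sigma(p,u))-h(p)-\sum_xu_x\chi(g_x)$ is $\Z^\sigma$-periodic by (i), so it is bounded.
By (iii) the bound is uniform in $\sigma$. Hence
$$
h\circ\varphi_M\geq h+M\mu-C,
$$
with $C$ independent of $M$.

By (i) and (iii), the images of all $F_\sigma$ lie in an invariant subcomplex $E'\subset E$
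with finitely many orbits of simplices. Let $\psi_M$ be an equivariant simplicial approximation
of $\varphi_M$, defined on a subdivision of $K$. It takes values in the $2$-skeleton $E'_2$ of
$E'$, and $\psi_M(p)$ and $\varphi_M(p)$ lie in a common simplex of $E'$. Thus
$h\circ\psi_M-h\circ\varphi_M$ is bounded independently of $M$. Since $K$ is simply connected,
there is an equivariant map $\rho:E'_2\to K$, and $h\circ\rho-h$ is bounded. For large $M$, the
equivariant map $\varphi=\rho\circ\psi_M:K\to K$ therefore satisfies
$$
h\circ\varphi\geq h+1.
$$

The rest is Renz's argument \cite{R}. As $K$ is simply connected, there is an equivariant homotopy
$\Theta:K_1\times[0,1]\to K$ from the inclusion of the $1$-skeleton $K_1$ to $\varphi|_{K_1}$.
It lowers $h$ by at most a constant. Let $\alpha:S^j\to h^{-1}[t,\infty)$ be a map, $j=0,1$.
We move $\alpha$ into $K_1$, again lowering $h$ by at most a constant.
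The homotopies $\varphi^i\circ\Theta$ $(0\leq i<l)$ then join $\alpha$ to $\varphi^l\circ\alpha$
inside $h^{-1}[t-C',\infty)$, where $C'$ does not depend on $\alpha$ or $l$.
If $\beta$ is a disc in $K$ bounded by $\alpha$, then $\varphi^l\circ\beta$ lies in
$h^{-1}[t,\infty)$ for large $l$. Hence $\alpha$ bounds a disc in $h^{-1}[t-C',\infty)$.
\end{proof}

\subsection{Non-toric characters}

\begin{proposition}\label{prop:nontoric}
If $\chi(\Gamma_0)\neq 0$, then $\chi\in\Sigma^2(G)$.
\end{proposition}

\begin{proof}
Define $\iota(v)=a_v$ if $\chi(\Gamma_0)>0$, and $\iota(v)=a_v^{-1}$ otherwise.
By (\ref{eq:comm}), $\iota$ is a simplicial map $\Lambda\to\mathcal C(\chi)$, and
$\Gamma^u\cdot\iota(v)=\iota(v-u)$. Let $K$ be the Cayley complex of the presentation in
Proposition \ref{prop:terasoma}, which can be triangulated equivariantly.
For $1\leq i\leq n$, choose a path $\omega_i$ in $\Lambda$ from $0$ to $-e_i$.
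We define an equivariant map $f$ on the Cayley graph as follows. The vertex $g$ and the whole edge
from $g$ to $g\Gamma_0$ are sent to $g\cdot\iota(0)$. The edge from $g$ to $g\Gamma_i$ is sent to
$g\cdot\iota(\omega_i)$. By Proposition \ref{prop:criterion}, it is enough to show that the loop
at $1$ given by each relator is sent to a null-homotopic loop.

Write the relator as
$$
W_0\Gamma_0^{\eta_1}W_1\cdots\Gamma_0^{\eta_l}W_l\qquad(\eta_j=\pm1),
$$
where the $W_j$ are words in $\Gamma_1^{\pm1},\dots,\Gamma_n^{\pm1}$. Define $v_j\in\Z^n$ and
$g_j\in N$ by
$$
W_0\cdots W_{j-1}=\Gamma^{-v_j},\qquad g_j=a_{v_1}^{\eta_1}\cdots a_{v_j}^{\eta_j}.
$$
Then $v_0=v_{l+1}=0$ and $g_0=g_l=1$. The image loop is the composite of paths
$g_j\cdot\iota(\lambda_j)$ $(0\leq j\leq l)$, where $\lambda_j$ is a path in $\Lambda$ from $v_j$
to $v_{j+1}$. For the relator $[\Gamma_i,\Gamma_j]$ we have $l=0$, and the claim follows from
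Proposition \ref{prop:lambda}.

For the other relators, there is a vertex $w$ of $\Lambda$ which is equal or adjacent to each of
$v_1,\dots,v_l$. Indeed, for $(\Gamma_0\Gamma_i)^2(\Gamma_i\Gamma_0)^{-2}$ these vertices are
$0,-e_i,-2e_i$, and we take $w=-e_i+e_{i'}-e_{i''}$ with $i,i',i''$ distinct; here we use
$n\geq 4$. For the relator attached to $I,J$, they are $e_I,e_J$, and we take $w=e_I$.

Let $[v_j,w]$ denote the edge or the constant path from $v_j$ to $w$, and let $\lambda$ be a path
from $0$ to $w$. By Proposition \ref{prop:lambda}, we may assume that
$$
\lambda_0=\lambda\,[w,v_1],\qquad \lambda_j=[v_j,w]\,[w,v_{j+1}]\quad(0<j<l),\qquad
\lambda_l=[v_l,w]\,\lambda^{-1}.
$$
Since $a_{v_j}$ commutes with $a_w$, it fixes $\iota([w,v_j])$ pointwise. Hence the consecutive
paths $g_{j-1}\cdot\iota([w,v_j])$ and $g_j\cdot\iota([v_j,w])$ cancel. The loop thus reduces to
$\iota(\lambda)\iota(\lambda)^{-1}$.
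\end{proof}

\subsection{Toric characters}

\begin{proposition}\label{prop:toric}
If $\chi$ is toric and $\#\supp(\chi)\geq 3$, then $\chi\in\Sigma^2(G)$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:criterion} to $P$, which has finite index in $G$.
Fix $i\in\supp(\chi)$ and a generic $3$-dimensional linear subspace $V\subset\PP^n$.
It is transversal to all flats. In particular, it misses those of codimension at least $4$ and
meets each flat of codimension $3$ in one point. For $p\in V\cap L_i$, let $X(p)$ be the smallest
flat containing $p$, and let $B(p,r)$ be the open Fubini--Study ball in $V$. Choose a small
$r_p>0$ such that $B(p,3r_p)$ meets only those hyperplanes of the arrangement which pass
through $p$. Then
\begin{equation}\label{eq:balls}
B(p,r_p)\cap Y_n\subset B(p,3r_p)\cap Y_n
\end{equation}
is a homotopy equivalence. By transversality, the image in $P$ of the fundamental group of these
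spaces is $P_{X(p)}$. We fix a finite set $\mathcal S\subset V\cap L_i$ such that the balls
$B(p,r_p)$, $p\in\mathcal S$, cover $V\cap L_i$.

Let $\widetilde Y$ be the universal covering of $Y_n$. Consider the pairs $(p,U)$, where
$p\in\mathcal S$ and $U$ is a connected component of the inverse image of $B(p,r_p)\cap Y_n$ in
$\widetilde Y$. The stabilizer $P_U$ of $U$ is a conjugate of $P_{X(p)}$. For one pair in each
$P$-orbit, we choose an element $g_{p,U}$ centralizing $P_U$ as in Proposition \ref{prop:local}.
We then set $g_{p,\gamma U}=\gamma g_{p,U}\gamma^{-1}$, which is well defined because $g_{p,U}$
centralizes $P_U$.

We claim that $g_{p,U}$ and $g_{p',U'}$ commute if $U\cap U'\neq\emptyset$. We may assume that
$r_p\geq r_{p'}$, so that $B(p',r_{p'})\subset B(p,3r_p)$. Then $U$ and $U'$ lie in the same
component of the inverse image of $B(p,3r_p)\cap Y_n$. By (\ref{eq:balls}), the stabilizer of this
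component is $P_U$. Hence $P_{U'}\subset P_U$. If $X(p')$ has codimension at most $2$, then
$g_{p',U'}\in P_{U'}\subset P_U$, and the claim follows. Suppose that $X(p')$ has codimension $3$.
Every hyperplane of the arrangement through $p'$ passes through $p$, so
$p\in X(p')\cap V=\{p'\}$. Thus $(p,U)=(p',U')$, and the claim follows again.

The balls cover a $\delta$-neighborhood $W$ of $V\cap L_i$ in $V$. By
Proposition \ref{prop:lefschetz}, the maps
$$
\pi_1(W\cap Y_n)\to\pi_1(V\cap Y_n)\to P
$$
are isomorphisms for small $\delta$. Choose a finite $2$-dimensional simplicial complex and a map
from it to $W\cap Y_n$ which induces an isomorphism of fundamental groups. It lifts to a
$P$-equivariant map $K\to\widetilde Y$ from the universal covering $K$ of the complex.
After a subdivision, the closed star of each vertex $x$ of $K$ is mapped into $U$ for some pair
$(p,U)$, and we can choose these pairs equivariantly. By the claim, $x\mapsto g_{p,U}$ is an
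equivariant simplicial map $K\to\mathcal C(\chi|_P)$.
\end{proof}

\section{Homology classes of tori}

\subsection{Twisted cocycles}
Let $\mathbf F=\Q(s)$ be the field of rational functions in one variable. In this section,
$\equiv$ means congruence modulo $2$. For $q\in\mathbf F^\times$, we define affine
transformations $b_t$ $(t\in\Z)$ of $\mathbf F$ by
$$
b_0(x)=qx,\qquad b_1(x)=x+1,\qquad b_{t+2}=\Delta b_t\Delta^{-1},\quad\text{where }\Delta=b_1b_0.
$$
We have $b_2b_1=b_1b_0=\Delta$, and hence $b_{t+1}b_t=\Delta$ for all $t$. The linear part of
$b_{2t}$ is $q$, and $b_{2t+1}$ is the translation by $q^t$.

\begin{lemma}\label{lem:rep}
Let $1\leq i\leq n$, and let $v\in\{0,1\}^n$ satisfy $v_i=0$. There is a homomorphism $\rho$ from
$P$ to the affine group of $\mathbf F$ such that $\rho(\Gamma_i^2)=\Delta^{-1}$,
$\rho(\Gamma_j^2)=1$ for $1\leq j\leq n$, $j\neq i$, and
$$
\rho(a_w)=\begin{cases}
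b_{w_i}&\text{if }w_j\equiv v_j\text{ for all }j\neq i,\\
1&\text{otherwise.}
\end{cases}
$$
\end{lemma}

\begin{proof}
The relation (\ref{eq:line}) in the direction $i$ follows from $b_{t+1}b_t=\Delta$.
In a direction $j\neq i$, the elements $a_{w+e_j}$ and $a_{w-e_j}$ have the same image, and either
this image or that of $a_w$ is trivial. A vector in $D_n$ has an odd entry at some $j\neq i$, so
one of the two elements in (\ref{eq:comm}) has trivial image. The images of the $\Gamma_j^2$
commute, and the relations $\Gamma_j^{-2}a_w\Gamma_j^2=a_{w+2e_j}$ are preserved by the definition
of $b_t$.
\end{proof}

We write $\rho(g)(x)=\kappa_{v,i,q}(g)\,x+c_{v,i,q}(g)$. Then
$\kappa_{v,i,q}:P\to\mathbf F^\times$ is a homomorphism, and $c_{v,i,q}$ is a $1$-cocycle of $P$
with coefficients in $\mathbf F$ twisted by $\kappa_{v,i,q}$. We have
\begin{equation}\label{eq:kappa}
\kappa_{v,i,q}(a_w)=q\quad(w\equiv v),\qquad \kappa_{v,i,q}(\Gamma_i^2)=q^{-1},
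\end{equation}
and $\kappa_{v,i,q}$ is trivial on all the other generators $a_w$, $\Gamma_j^2$. For
$w\not\equiv v$, we have
\begin{equation}\label{eq:cocycle}
c_{v,i,q}(a_w)=\begin{cases}
q^{(w_i-1)/2}&\text{if }w\equiv v+e_i,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For $S\subset\{1,\dots,n\}$, we also use the homomorphism $\alpha_S:P\to\Z$ which sends $a_w$ to
$1$ if $w\equiv e_S$, and all the other generators to $0$. It is well defined by
(\ref{eq:line}) and (\ref{eq:comm}).

Mutually commuting elements $a_{w_1},\dots,a_{w_k}$ define a homomorphism $\Z^k\to N$.
The image of the fundamental class of $\Z^k$ in the rational homology of $N$, or of a group
containing $N$, is denoted by $[w_1,\dots,w_k]$. Let $\phi_1,\dots,\phi_k$ be $1$-cocycles of such a group,
twisted by homomorphisms $\kappa_1,\dots,\kappa_k$ to $\mathbf F^\times$ whose product is trivial. Their cup
product has trivial coefficients $\mathbf F$. With a fixed sign convention, we have
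\begin{equation}\label{eq:det}
\langle\phi_1\cup\cdots\cup\phi_k,[w_1,\dots,w_k]\rangle=
\begin{cases}
\det(\phi_l(a_{w_j}))_{l,j}&\text{if all }\kappa_l(a_{w_j})=1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The second case holds because the cohomology of $\Z^k$ with coefficients in a non-trivial
one-dimensional representation vanishes.

\subsection{Kernels of toric characters}

\begin{theorem}\label{thm:kernel}
Let $0\neq m\in\Z^{n+1}$ satisfy $\sum_i m_i=0$ and $d=\#\supp(m)\leq n$. Then $\ker\chi^m$ is not of
type $\FP_d$.
\end{theorem}

\begin{proof}
Permutations of $z_1,\dots,z_{n+1}$ preserve $\overline{Y_n}$, so we may assume that
$\supp(m)=\{1,\dots,d\}$. Put $\phi_i=c_{0,i,s^{m_i}}$ for $1\leq i\leq d$. By (\ref{eq:kappa})
and $\sum_i m_i=0$, the product of their twists is $g\mapsto s^{-\chi^m(g)/2}$. It is trivial on
$P'=P\cap\ker\chi^m$, which contains $N$. Thus $\phi_1\cup\cdots\cup\phi_d$ defines a class in
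$H^d(P',\mathbf F)$.

For $p\in\Z$, put $w_j=e_j+2pe_1$ $(1\leq j\leq d)$. The elements $a_{w_j}$ commute by
(\ref{eq:comm}). By (\ref{eq:cocycle}) and (\ref{eq:det}), our class takes the value $s^{m_1p}$ on
$[w_1,\dots,w_d]$. These values are linearly independent over $\Q$, so $H_d(P',\Q)$ is infinite
dimensional. As $P'$ has finite index in $\ker\chi^m$, the theorem follows from (F1).
\end{proof}

\subsection{Homology of $G$}
We now multiply two classes of the above kind with $d=2$ whose twists are inverse to each other.
The product is then a class on all of $P$ with trivial coefficients. Lemma \ref{lem:block} allows
us to translate one of the two corresponding tori while the other stays fixed.

\begin{theorem}\label{thm:homology}
Let $n\geq 5$, $r=\lfloor (n-1)/2\rfloor$ and $4\leq k\leq\binom nr-n$. Then $H_k(G,\Q)$ is
infinite dimensional.
\end{theorem}

\begin{proof}
\emph{The cycles.} Since $1\leq r-1\leq n-3$, we can choose three distinct subsets
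$\sigma,\sigma',\sigma''$ of $\{3,\dots,n\}$ of cardinality $r-1$. We set
\begin{gather*}
S_1=\{1\}\cup\sigma,\quad S_2=\{2\}\cup\sigma,\quad
S_3=\{1\}\cup\sigma',\quad S_4=\{2\}\cup\sigma',\\
S_5=\{1\}\cup\sigma'',\quad S^*=\{2\}\cup\sigma''.
\end{gather*}
Let $S\subset\{1,\dots,n\}$ have cardinality $r$, and put $\tau=S-\{1,2\}$. We call $S$
admissible if the last $n-2$ entries of $e_\tau-e_\sigma$ form a vector in $D_{n-2}$.
If $S$ is not admissible, one of the following holds:
\begin{itemize}
\item $\tau=\sigma$, which gives the two sets $S_1,S_2$;
\item $\tau\subsetneq\sigma$, which gives $r-1$ sets $S=\{1,2\}\cup\tau$;
\item $\tau\supsetneq\sigma$, which gives $n-1-r$ sets $S=\tau$;
\item $\tau=\{3,\dots,n\}-\sigma$, which gives at most one set, as $n-1-r\geq r$.
\end{itemize}
Hence there are at least $\binom nr-n-1\geq k-1$ admissible sets. The sets $S_3,S_4,S_5,S^*$ are
admissible, because $2(r-1)<n-2$. So we can continue the list above to distinct admissible sets
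$S_3,\dots,S_k$, all different from $S^*$. (If $k=4$, the set $S_5$ is not used.)

For an integer $p\geq 1$, we put
$$
w_1=e_{S_1}+2pe_1,\qquad w_2=e_{S_2}+2pe_1,\qquad w_j=e_{S_j}\quad(3\leq j\leq k).
$$
We have $w_1-w_2\in D_n$. Since $2r\leq n-1$, we also have $w_j-w_l\in D_n$ for distinct
$j,l\geq 3$. By Lemma \ref{lem:block} (2), $a_{w_1}$ and $a_{w_2}$ commute with $a_{w_j}$ for
$j\geq 3$. We therefore get classes
$$
\theta_p=[w_1,\dots,w_k]\in H_k(P,\Q).
$$

\emph{The cocycle.} Put $v=e_\sigma$, $v'=e_{\sigma'}$ and
$$
\phi_1=c_{v,1,s},\quad\phi_2=c_{v,2,s^{-1}},\quad\phi_3=c_{v',1,s^{-1}},\quad
\phi_4=c_{v',2,s},\quad\phi_l=\alpha_{S_l}\ \ (l\geq 5).
$$
By (\ref{eq:kappa}), the product of the twists is trivial on each generator of $P$. Thus
$\Phi=\phi_1\cup\cdots\cup\phi_k$ belongs to $H^k(P,\mathbf F)$. The elements $\Gamma^u$,
$u\in\{0,1\}^n$, represent $G/P$. The sum $\Psi$ of the conjugates of $\Phi$ by these elements is
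a $\Q$-linear map $H_k(P,\Q)\to\mathbf F$ which factors through
$H_k(P,\Q)_{G/P}=H_k(G,\Q)$. We have
\begin{equation}\label{eq:sum}
\Psi(\theta_p)=\sum_{u\in\{0,1\}^n}\langle\Phi,[w_1+u,\dots,w_k+u]\rangle.
\end{equation}

\emph{The pairing.} Consider the term of (\ref{eq:sum}) for $u$. By (\ref{eq:kappa}) and
(\ref{eq:det}), it vanishes if some $w_j+u$ is congruent to $v$ or $v'$. Otherwise it is the
determinant of the matrix $(\phi_l(a_{w_j+u}))$, whose $(l,j)$ entry is non-zero exactly when
$w_j+u\equiv e_{S_l}$. Thus the term is non-zero if and only if the translation by $u$ permutes
the classes of $e_{S_1},\dots,e_{S_k}$ modulo $2$. In that case the matrix is monomial.

All entries of the vectors $w_j+u$ lie in $\{0,1,2\}$, except for the first entries of $w_1+u$ and
$w_2+u$. One of these two is $2p+1$, and the other is even. By (\ref{eq:cocycle}), every non-zero
entry of the matrix is therefore $1$, with at most one exception. The exceptional entry has
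$j\in\{1,2\}$ and $l\in\{1,3\}$; it is $s^p$ for $l=1$ and $s^{-p}$ for $l=3$.
So every term is $0$, $\pm1$, $\pm s^{-p}$ or $\pm s^p$. The last case requires
$w_1+u\equiv e_{S_1}$ or $w_2+u\equiv e_{S_1}$, that is, $u=0$ or $u=e_1+e_2$.

The term for $u=0$ is $s^p$. Let $u=e_1+e_2$. If $k=4$, the permutation is $(12)(34)$, which is
even, and the term is $s^p$. If $k\geq 5$, the term vanishes, since $e_{S_5}+u\equiv e_{S^*}$.
We conclude that
$$
\Psi(\theta_p)\in\nu s^p+\Z+\Z s^{-p},\qquad
\nu=\begin{cases}2&(k=4),\\ 1&(k\geq 5).\end{cases}
$$
These Laurent polynomials have distinct degrees. Hence the images of $\theta_1,\theta_2,\dots$ in
$H_k(G,\Q)$ are linearly independent.
\end{proof}

\section{Finiteness properties of coverings}

\subsection{Main theorem}

\begin{theorem}\label{thm:sigma}
Let $n\geq 4$. Every character of $G$ belongs to $\Sigma^1(G)$. The characters which do not belong
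to $\Sigma^2(G)$ are exactly the positive multiples of the winding numbers of the $n(n+1)$
functions $z_i/z_j$ $(i\neq j)$.
\end{theorem}

\begin{proof}
The toric characters vanish on $N$, which contains $[G,G]$ and is finitely generated by
Lemma \ref{lem:block}. By Proposition \ref{prop:renz} they belong to $\Sigma^1(G)$.
The other characters belong to $\Sigma^2(G)\subset\Sigma^1(G)$ by Proposition \ref{prop:nontoric}.

By Propositions \ref{prop:nontoric} and \ref{prop:toric}, a character outside $\Sigma^2(G)$ is
toric with support of cardinality $2$. It is thus a positive multiple of the winding number $\chi$ of some
$z_i/z_j$. Conversely, $\ker\chi$ is not finitely presented by Theorem \ref{thm:kernel}.
By Proposition \ref{prop:renz}, one of $\pm\chi$ lies outside $\Sigma^2(G)$. The transposition
of $z_i$ and $z_j$ induces an automorphism of $G$ exchanging $\chi$ and $-\chi$, so both do.
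\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $H=\pi_1(Z)$ contains $[G,G]$, and $\log z^m$ is single valued on $Z$ if and only if
$\chi^m$ vanishes on $H$. Statements (1) and (2) now follow from Theorem \ref{thm:sigma} and
Proposition \ref{prop:renz}. If $m$ realizes $d(Z)$, then $H$ is a normal subgroup of
$\ker\chi^m$ with finitely generated abelian quotient. Hence (3) follows from
Theorem \ref{thm:kernel} and (F2).

If $G'\subset G$ has finite index, then $H_k(G',\Q)\to H_k(G,\Q)$ is surjective by the transfer.
So the first part of (4) follows from Theorem \ref{thm:homology}. The degree $k=4$ is in the range
for every $n\geq 5$, since $\binom nr-n\geq\binom n2-n\geq 5$. The last part of (4) follows from
(F1) and (F2).
\end{proof}

\subsection{The range of the theorem}\label{sec:range}
Let $n\leq 3$. Then the sets $I,J$ in Proposition \ref{prop:terasoma} have one element each, and
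$$
\Gamma_0\mapsto xy^{-1},\qquad\Gamma_i\mapsto y\quad(1\leq i\leq n)
$$
defines a surjection from $G$ to $\langle x,y\mid x^2=1\rangle$. The commutator subgroup of this
free product is free of infinite rank. Hence $[G,G]$ is not finitely generated, and
Theorem \ref{thm:main} (1) holds exactly for $n\geq 4$.

For coverings with $d(Z)=2$ or $3$, Theorem \ref{thm:main} gives the exact answer: $\pi_1(Z)$ has
a classifying space with finite $k$-skeleton if and only if $k<d(Z)$. For $n\geq 5$ and the other
abelian coverings, including $\overline{Y_n}$ itself, it shows that the largest such $k$ is $2$ or
$3$. We have not determined which of the two values occurs.

\begin{thebibliography}{KMOT}

\bibitem[ACM]{ACM} E. Artal Bartolo, J. I. Cogolludo-Agust\'{\i}n, D. Matei,
Arrangements of hypersurfaces and Bestvina--Brady groups, arXiv:1207.0311.

\bibitem[Bi]{Bi} R. Bieri, \textsl{Homological dimension of discrete groups}, 2nd ed.,
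Queen Mary College Mathematics Notes, London, 1981.

\bibitem[BNS]{BNS} R. Bieri, W. D. Neumann, R. Strebel,
A geometric invariant of discrete groups, Invent. Math. {\bf 90} (1987), 451--477.

\bibitem[Br]{Br} K. S. Brown, The geometry of rewriting systems: a proof of the
Anick--Groves--Squier theorem, \textsl{Algorithms and classification in combinatorial group theory},
MSRI Publ. {\bf 23}, Springer, 1992, 137--163.

\bibitem[CFR]{CFR} D. C. Cohen, M. J. Falk, R. C. Randell,
Discriminantal bundles, arrangement groups, and subdirect products of free groups, arXiv:1008.0417.

\bibitem[EZ]{EZ} M. Ershov, M. C. B. Zaremsky,
Dense and empty BNSR-invariants of the McCool groups, arXiv:2505.18826.

\bibitem[GM]{GM} M. Goresky, R. MacPherson, \textsl{Stratified Morse theory}, Springer, 1988.

\bibitem[G]{G} Y. Goto, The monodromy representation of Lauricella's hypergeometric function $F_C$,
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 16} (2016), 1409--1445.

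\bibitem[GK]{GK} Y. Goto, J. Kaneko,
The fundamental group of the complement of the singular locus of Lauricella's $F_C$, arXiv:1710.09594.

\bibitem[HT]{HT} R. Hattori, N. Takayama, The singular locus of Lauricella's $F_C$,
J. Math. Soc. Japan {\bf 66} (2014), 981--995.

\bibitem[K]{K} J. Kaneko, Monodromy group of Appell's system $(F_4)$,
Tokyo J. Math. {\bf 4} (1981), 35--54.

\bibitem[KMOT]{KMOT} J. Kaneko, K. Matsumoto, K. Ohara, T. Terasoma,
The monodromy representation of a hypergeometric system in $m$ variables of rank $p^m$, arXiv:2508.18769.

\bibitem[KMM]{KMM} N. Koban, J. McCammond, J. Meier,
The BNS-invariant for the pure braid groups, arXiv:1306.4046.

\bibitem[L]{L} Yuan Liu,
A Lefschetz alternative for real characters on smooth quasi-projective varieties, arXiv:2611.11195.

\bibitem[MMV]{MMV} J. Meier, H. Meinert, L. VanWyk,
Higher generation subgroup sets and the $\Sigma$-invariants of graph groups,
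Comment. Math. Helv. {\bf 73} (1998), 22--44.

\bibitem[R]{R} B. Renz, \textsl{Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen},
Dissertation, Frankfurt am Main, 1988.

\bibitem[St]{St} J. Stallings, A finitely presented group whose 3-dimensional integral homology is
not finitely generated, Amer. J. Math. {\bf 85} (1963), 541--543.

\bibitem[T]{T} T. Terasoma,
Fundamental group of non-singular locus of Lauricella's $F_C$, arXiv:1803.06609.

\end{thebibliography}
\end{document}
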